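\documentclass[a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\E{{\mathbb E}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ev[1]{\langle #1\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Skew Hadamard difference families with few blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Momihara and Xiang (2018) constructed skew Hadamard difference families with $2^{u-1}$ blocks in $(\F_{q^e},+)$, where $2^u\ge4$ is the exact power of $2$ dividing $q-1$. This number can be a positive power of the characteristic $p$. We show that $O(\log^2p)$ blocks suffice in every finite field of odd characteristic. Moreover, no field is needed: $O(\log^2v)$ blocks suffice in every cyclic group of odd order $v$, and $O(\log^5v)$ in every abelian group of that order. Above these bounds we determine exactly which numbers of blocks occur. We also prove that every such family in $\F_q$, $q\equiv1\pmod4$, lifts to all extensions of $\F_q$. As an application, we obtain skew Hadamard matrices of orders $4(17^e+1)$ and $4(49^e+1)$ for all $e$.
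\end{abstract}

\maketitle

\section{Introduction}

A $\pm1$ matrix $H$ of order $n$ is a \emph{skew Hadamard matrix} if $HH^\top=nI$ and $H+H^\top=2I$. Such matrices are conjectured to exist whenever $4\mid n$. The known constructions are surveyed in \cite{DKKOS}, and Verma \cite{V} has recently shown that every odd number is the odd part of the order of one.

Several of these constructions start from difference families. Let $(G,+)$ be an abelian group of odd order $v>1$. A subset $B$ is \emph{skew} if $B$, $-B$ and $\{0\}$ partition $G$. A list $B_1,\dots,B_\ell$ of skew subsets, not necessarily distinct, is a \emph{skew Hadamard difference family} with $\ell$ \emph{blocks} if $\sum_i|B_i\cap(B_i+s)|$ is the same for all $s\ne0$. Families with fewer than $v$ blocks are easily read off from the columns of a Sylvester matrix, and the problem is to make $\ell$ small. The smallest cases give matrices directly.

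\begin{proposition}[{\cite{Sz0,WW}}]\label{prop:array}
If $G$ has a skew Hadamard difference family with $\ell\in\{2,4\}$ blocks, then there is a skew Hadamard matrix of order $\ell(v+1)$.
\end{proposition}

The squares of $\F_q$, $q\equiv3\pmod4$, form a family with one block. For $q\equiv1\pmod4$, the work of Szekeres \cite{Sz0,Sz}, Whiteman \cite{Wh} and Wallis and Whiteman \cite{WW} was extended by Momihara and Xiang as follows.

\begin{proposition}[{\cite{MX}}]\label{prop:MX}
If $q\equiv2^u+1\pmod{2^{u+1}}$ is a prime power and $u\ge2$, then for each $e\ge1$ the group $(\F_{q^e},+)$ has a skew Hadamard difference family with $2^{u-1}$ blocks.
\end{proposition}

We know of no later improvement of this bound. It applies only to elementary abelian groups, and the number of blocks can be as large as $(q-1)/2$. In this paper we treat all abelian groups of odd order, with a number of blocks that is polylogarithmic in the order. Call $\ell\ge1$ \emph{admissible for $v$} if one of the following holds:
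\begin{itemize}
\item[(i)] $\ell\equiv0\pmod4$;
\item[(ii)] $\ell\equiv2\pmod4$, and either $v\equiv3\pmod4$ or the order of $2$ modulo each prime divisor of $v$ is divisible by $4$;
\item[(iii)] $\ell$ is odd, $v\equiv3\pmod4$, and $(-1)^{(v+1)/4}\,2$ has odd order modulo each prime divisor of $v$.
\end{itemize}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be an abelian group of odd order $v>1$ generated by $r$ elements. If $G$ has a skew Hadamard difference family with $\ell$ blocks, then $\ell$ is admissible for $v$. Conversely, such a family exists for every admissible
\[
\ell\ge C\min\{8^r,\log^3v\}\,\log^2v .
\]
\end{theorem}

For fields we combine this with a lifting theorem. Momihara and Xiang lift one particular cyclotomic family; we show that an arbitrary family can be lifted.

\begin{theorem}\label{thm:lift}
Let $q\equiv1\pmod4$ be a prime power. If $(\F_q,+)$ has a skew Hadamard difference family with $\ell$ blocks, then so does $(\F_{q^e},+)$ for every $e\ge1$.
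\end{theorem}

\begin{corollary}\label{cor:fields}
There is an absolute constant $C$ such that, for every odd prime $p$, every $e\ge1$ and every $\ell\ge C\log^2p$, the group $(\F_{p^e},+)$ has a skew Hadamard difference family with $\ell$ blocks if and only if $\ell$ is admissible for $p^e$.
\end{corollary}

Thus $2^{u-1}$ in Proposition~\ref{prop:MX} can be replaced by $\min\{2^{u-1},O(\log^2p)\}$. By Linnik's theorem, for each $u\ge2$ there is a prime $p\equiv2^u+1\pmod{2^{u+1}}$ with $\log p=O(u)$. For these primes the number of blocks falls from $2^{u-1}$ to $O(u^2)$. When $u$ is small compared with $\log\log p$, the bound $2^{u-1}$ remains the better one, but Theorem~\ref{thm:lift} can then be applied to individual families. In the next two cases Proposition~\ref{prop:MX} requires eight blocks.

\begin{corollary}\label{cor:small}
Let $q\in\{17,49\}$ and $e\ge1$. Then $(\F_{q^e},+)$ has a skew Hadamard difference family with four blocks, and there is a skew Hadamard matrix of order $4(q^e+1)$. For $q=49$ no family has fewer blocks.
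\end{corollary}

For odd $e$ these matrix orders are also reached through quaternary conference matrices, by results of Kline and Turyn \cite[Theorem~4 and Table~3]{DKKOS}. We have not found the series with even $e$ among the constructions listed there.

By Theorem~\ref{thm:main}, two blocks do not suffice for all $q\equiv1\pmod4$: they are impossible in $\F_{73}$, and in $\F_{p^2}$ for every prime $p\equiv3\pmod4$. We do not know whether four blocks always suffice, and we have not been able to reach $O(\log v)$, the order suggested by counting (Remark~\ref{rem:count}). The constant $C$ is large, and Theorem~\ref{thm:main} by itself gives no new Hadamard matrices.

The proof of Theorem~\ref{thm:main} fixes most of each block in advance and then pushes the error in the difference counts into smaller and smaller subsets of $G$. This plan is modelled on iterative absorption \cite{GKLO}. It uses Golay's recursion for complementary sequences \cite{Go}, and Krivine's device of inverting a rounding function entrywise \cite{Kr}. The proof of Theorem~\ref{thm:lift} adapts the product of Belevitch and Turyn \cite{Be,Tu} for odd $e$, and uses a character sum of Sali\'e type \cite{Sa} for $e=2$.

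\section{Autocorrelations of odd functions}

Put $\tau=\log v>1$. The letter $C$ and the symbol $O$ refer to absolute constants, which may change from line to line. For functions on $G$ we write $*$ for convolution, $\delta_c$ for the point mass at $c$, and
\[
f^-(x)=f(-x),\qquad \ev f=f+f^-,\qquad [f]=f-f^-,\qquad (f,t)=\sum_xf(x)t(x).
\]
For a character $\chi$ let $\hat f(\chi)=(f,\chi)$, and put $\|f\|=\max_\chi|\hat f(\chi)|$. The norms $\|f\|_2$ and $\|f\|_\infty$ are the usual ones. Restriction to a coset of a subgroup does not increase $\|f\|$, since the indicator of the coset is an average of unimodular multiples of characters.

A function is \emph{ternary} if its values lie in $\{0,\pm1\}$. A \emph{piece} is an odd ternary function, and it is \emph{full} if its support is $G\setminus\{0\}$. Skew sets $B$ correspond to full pieces $[1_B]$. For a piece $f$ define
\[
X(f)(s)=\frac12\sum_{x+y=s,\ x\ne\pm y}f(x)f(y).
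\]
Let $\Lambda$ be the group of even functions $w\colon G\to\Z$ with $w(0)=0$ and $\sum_sw(s)=0$.

\begin{lemma}\label{lem:basic}
The map $X$ has the following properties.
\begin{enumerate}
\item $X(f)\in\Lambda$ and $|\widehat{X(f)}(\chi)|\le\frac12|\hat f(\chi)|^2+|\supp f|$.
\item If $a,b$ are pieces with disjoint supports, then $X(a+b)=X(a)+X(b)+a*b$.
\item Full pieces $f_1,\dots,f_\ell$ correspond to a skew Hadamard difference family if and only if $\sum_iX(f_i)=0$, or equivalently $\sum_i|\hat f_i(\chi)|^2=\ell v$ for all nontrivial $\chi$.
\item If the supports of pieces $g_1,\dots,g_4$ partition $G\setminus\{0\}$, then there are full pieces $f_1,\dots,f_4$ with $\sum_iX(f_i)=4\sum_iX(g_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition and the identity
\[
2\widehat{X(f)}(\chi)=\hat f(\chi)^2-\sum_xf(x)^2\chi(2x)+|\supp f|.
\]
If $f=[1_B]$ is full and $\chi$ is nontrivial, the right side is $v-|\hat f(\chi)|^2$. Also $4|B\cap(B+s)|=v-3-2X(f)(s)$ for $s\ne0$, and an element of $\Lambda$ that is constant off $0$ vanishes. This proves (3). For (4), take $f_i=\sum_jh_{ij}g_j$ with $(h_{ij})$ a Hadamard matrix of order $4$.
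\end{proof}

The next lemma is an argument of the same kind as Williamson's product rule \cite{Wi}. Together with Lemma~\ref{lem:basic}(3), it proves the first assertion of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:mod4}
For full pieces $f_1,\dots,f_\ell$, the condition $\sum_iX(f_i)\in4\Lambda$ depends only on $\ell$ and the pointwise product $g=f_1\cdots f_\ell$. It can be satisfied if and only if $\ell$ is admissible for $v$.
\end{lemma}

\begin{proof}
Let $v=2m+1$ and $s\ne0$. The map $x\mapsto s-x$ splits $G\setminus\{0,s,s/2\}$ into $m-1$ pairs. So $\sum_iX(f_i)(s)$ is a sum of $\ell(m-1)$ signs whose product is $(-1)^{\ell m}g(s)g(s/2)$. A sum of $n$ signs is divisible by $4$ exactly when $n$ is even and their product is $(-1)^{n/2}$. Hence the condition says that $\ell(m-1)$ is even and
\[
g(2x)=\kappa g(x)\quad(x\ne0),\qquad\text{where }\kappa=(-1)^{\ell m+\ell(m-1)/2}.
\]
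The possible products $g$ are the sign functions on $G\setminus\{0\}$ with $g(-x)=(-1)^\ell g(x)$.

If $4\mid\ell$, or if $\ell$ is even and $m$ is odd, then $\kappa=1$ and we take $g=1$. If $\ell\equiv2\pmod4$ and $m$ is even, we need an even $g$ with $g(2x)=-g(x)$. It exists exactly when $2^kx=\pm x\ne0$ forces $k$ to be even, which is the condition on prime divisors in (ii). If $\ell$ is odd, then $m$ must be odd, $\kappa=(-1)^{(v+1)/4}$, and we need an odd $g$ with $g(2\kappa x)=g(x)$. It exists exactly when $(2\kappa)^kx\ne-x$ for all $k$ and all $x\ne0$, which is the condition in (iii).
\end{proof}

A \emph{slot} is a pair $(a,\Omega)$, where $a$ is a piece, called the \emph{pattern}, and $\Omega=-\Omega\subseteq G\setminus\{0\}$ is disjoint from $\supp a$. To \emph{fill} the slot is to choose pieces $b,b'$ whose supports partition $\Omega$. The \emph{yield} of the filled slot is
\[
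a*b+X(b)+X(b')\in\Lambda .
\]
A \emph{filler} is a piece $c$ whose support is the rest of $G\setminus\{0\}$. Applying Lemma~\ref{lem:basic}(2) and (4) to $a+b,b',c,0$, we obtain four full pieces with
\begin{equation}\label{eq:slot}
X(f_1)+\dots+X(f_4)=4\bigl(X(a)+X(c)+\text{yield}\bigr).
\end{equation}
We will choose all patterns and fillers first, and fill the slots afterwards.

\section{Correction of autocorrelations}

\subsection{Choice of signs}

\begin{lemma}\label{lem:signs}
Suppose that ternary functions $\nu_1,\dots,\nu_T$ are chosen in turn. The support of $\nu_i$ has size at most $n$ and is determined by the earlier choices, while the signs on it are free. Then the signs can be chosen so that $\sum_i|\hat\nu_i(\chi)|^2\le Cn(T+\tau)$ for all $\chi$.
\end{lemma}

\begin{proof}
Choose the signs independently and uniformly. Given the past, the real and imaginary parts of $\hat\nu_i(\chi)$ are subgaussian with variance proxy $n$, so
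\begin{equation}\label{eq:exp}
\E\exp\bigl(|\hat\nu_i(\chi)|^2/8n\bigr)\le2 .
\end{equation}
Therefore $\E\sum_\chi\exp\bigl(\sum_i|\hat\nu_i(\chi)|^2/8n\bigr)\le v2^T$.
\end{proof}

The lemma also applies to pieces with prescribed supports, by writing them as $[\nu_i]$.

\begin{lemma}\label{lem:split}
Let $M$ be a power of $2$, and let $y\colon G\to\Z$ satisfy $\|y\|_\infty\le M$ and $|\supp y|\le n$. Then $y=\beta_1+\dots+\beta_M$, where the $\beta_i$ are ternary, are supported in $\supp y$, and satisfy
\[
\sum_i|\hat\beta_i(\chi)|^2\le|\hat y(\chi)|^2/M+Cn(M+\tau)\quad\text{for all }\chi .
\]
\end{lemma}

\begin{proof}
If $M>1$, take a ternary $\nu$ whose support is the set where $y$ is odd. The integer functions $y_\pm=(y\pm\nu)/2$ are bounded by $M/2$, and $|\hat y_+|^2+|\hat y_-|^2=(|\hat y|^2+|\hat\nu|^2)/2$. Continue splitting until there are $M$ parts, and apply Lemma~\ref{lem:signs} to the $M-1$ functions $\nu$ that occur.
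\end{proof}

\subsection{Reducing the size of an error}
We use the following standard facts. Here $k\ge2$, and $\|A\|_{\rm op}$ and $\|A\|_{\rm F}$ are the operator and Frobenius norms of a matrix.
\begin{itemize}
\item[(P1)] If $\nu$ has independent centred coordinates bounded by $2$, and $A$ has zero diagonal, then $\|c^\top\nu\|_{L^k}\le C\sqrt k\|c\|_2$ and $\|\nu^\top A\nu\|_{L^k}\le Ck\|A\|_{\rm F}$. These are the Khintchine and Hanson--Wright inequalities \cite[Chapters~2 and~6]{Ve}.
\item[(P2)] If $\xi$ is a centred Gaussian vector with covariance at most $2I$, and $F$ is smooth with bounded gradient, then $\|F(\xi)-\E F(\xi)\|_{L^k}\le C\sqrt k\,\bigl\|\|\nabla F(\xi)\|_2\bigr\|_{L^k}$ \cite[Theorem~2.2]{Pi}.
\item[(P3)] If $Z_1,\dots,Z_L$ are independent and centred, and $\|Z_i\|_{L^k}\le kD$ for all $k$, then $|\sum Z_i|\le CD(\sqrt{Ls}+s)$ with probability at least $1-2\exp(-s)$. This is Bernstein's inequality \cite[Theorem~2.8.1]{Ve}.
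\item[(P4)] The entrywise product satisfies $\|A\circ B\|_{\rm op}\le\|A\|_{\rm op}\|B\|_{\rm op}$ \cite[Theorem~5.5.1]{HJ}.
\end{itemize}

\begin{lemma}\label{lem:steer}
Let $V,Y$ be symmetric subsets of $G$ with $n=|V|\ge3$, and put
\[
\Omega=\{x\ne0:2x\in Y+V+V\},\qquad \rho=n^{-2}\,1_V*1_V .
\]
Let $\rho^\circ$ equal $\rho/(1-1/n)$ off $0$, and let $\rho^\circ(0)=0$. Let $L\ge\tau$ be an integer, and let $y$ be an even real function supported in $Y\setminus\{0\}$ with $\|y\|\le nL/120$. Put $\sigma=\sum_sy(s)$. Given a set $\mathcal T$ of at most $3v^2$ complex functions on $G$, there are pieces $f_1,\dots,f_L$ with support $\Omega$ such that $z=y-\sigma\rho^\circ+\sum_iX(f_i)$ satisfies
\[
|(z,t)|\le C\sqrt{L\tau|\Omega|}\;\|t\|_2\qquad(t\in\mathcal T).
\]
\end{lemma}

\begin{proof}
Define
\[
W(x,x')=-\frac{2}{L(1-1/n)}\bigl(y(x+x')\rho(x-x')-\rho(x+x')y(x-x')\bigr).
\]
This matrix is symmetric, odd in each variable, and supported in $\Omega\times\Omega$. The matrices $(y(x\pm x'))$ have operator norm $\|y\|$. The function $\rho$ is a nonnegative combination of characters with total weight $\rho(0)=1/n$, so entrywise multiplication by $(\rho(x\mp x'))$ multiplies the operator norm by at most $1/n$. Hence $\|W\|_{\rm op}\le6\|y\|/(nL)\le1/20$.

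Let $\Omega^+$ contain one element of each pair $\pm x$ in $\Omega$. Let $W^+$ be the restriction of $W$ to $\Omega^+\times\Omega^+$ with the diagonal replaced by zeros, so that $\|W^+\|_{\rm op}\le1/10$. Put $\Gamma=I+\operatorname{arcsinh}(\exp(1)W^+)$, the function being applied entrywise. By (P4), $\|\Gamma-I\|_{\rm op}\le\arcsin(\exp(1)/10)<1/2$. Let $\xi$ be a centred Gaussian vector with covariance $\Gamma$, and put $\mu_x=\sin\xi_x$. Given $\xi$, choose independent signs $f(x)$ with means $\mu_x$ for $x\in\Omega^+$, and extend $f$ to a piece with support $\Omega$. For distinct $x,x'\in\Omega^+$,
\[
\E f(x)f(x')=\E\sin\xi_x\sin\xi_{x'}=\exp(-1)\sinh\Gamma_{xx'}=W(x,x').
\]
By oddness, $\E f(x)f(x')=W(x,x')$ whenever $x\ne\pm x'$. The map $(x,x')\mapsto(x+x',x-x')$ is a bijection of $G^2$. So for $s\ne0$,
\[
L\,\E X(f)(s)=-\frac1{1-1/n}\sum_{s'\ne0}\bigl(y(s)\rho(s')-\rho(s)y(s')\bigr)=-y(s)+\sigma\rho^\circ(s).
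\]
If $f_1,\dots,f_L$ are independent copies of $f$, it follows that $z=\sum_i(X(f_i)-\E X(f_i))$.

We may treat the real and imaginary parts of $t$ separately. For real $t$ we have $(X(f),t)=f^\top Af$, where $A$ is a symmetric matrix on $\Omega^+$ with zero diagonal and off-diagonal entries $\frac12(\ev t(x+x')-\ev t(x-x'))$. Thus $\|A\|_{\rm F}\le2\sqrt{|\Omega|}\,\|t\|_2$. Write $f=\mu+\nu$ on $\Omega^+$. Each coordinate of $A\mu$ is centred. Applying (P2) to each coordinate and then Minkowski's inequality, we get $\bigl\|\|A\mu\|_2\bigr\|_{L^k}\le C\sqrt k\|A\|_{\rm F}$. Now (P2) gives $\|\mu^\top A\mu-\E\mu^\top A\mu\|_{L^k}\le Ck\|A\|_{\rm F}$. By (P1), applied conditionally on $\xi$, the centred variables $\nu^\top A\mu$ and $\nu^\top A\nu$ obey the same bound. The lemma follows from (P3) with $s=C\tau$ and a union bound over $\mathcal T$.
\end{proof}

\subsection{Moving an error}
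Write $G=G_1\times\dots\times G_r$ with nontrivial cyclic factors and $r$ minimal, and put
\[
Q=\min\{2^r,\lceil\tau\rceil\}.
\]
Note that $r\le Q\le2\tau$. In this subsection $H=G_1\times\dots\times G_{i-1}$ for some $i$, the element $\gamma$ generates $G_i$, and
\[
B(m)=H+\{-m,\dots,m\}\gamma .
\]
We fix $m\ge0$ with $2m+1\le|G_i|$, and put $n=|B(m)|=|H|(2m+1)$.

\begin{lemma}\label{lem:sums}
There are $g_1,\dots,g_J\in G$ with $n/4\le2^J\le2n$ such that all $2^J$ subset sums lie in $B(m)$, and no element occurs among them more than $5Q$ times.
\end{lemma}

\begin{proof}
Take $\gamma,2\gamma,\dots,2^{j-1}\gamma$, where $2^j\le m+1<2^{j+1}$, together with $J_0=\lceil\log_2|H|\rceil$ elements of $H$. It suffices to choose the latter so that their subset sums have multiplicity at most $\min\{2^r,\tau+4\}$.

For the first bound, list $2^k\gamma_a$ for $0\le k<\lceil\log_2|G_a|\rceil$, where $\gamma_a$ generates $G_a$ and $a<i$, and keep any $J_0$ of these. For the second bound, choose the elements one at a time. Let $N_k(x)$ be the multiplicity of $x$ after $k$ choices, and let $\Phi_k$ be the mean of $\exp N_k$ on $H$. If the next element is $h$, then $N_{k+1}(x)=N_k(x)+N_k(x-h)$. The average of $\Phi_{k+1}$ over $h\in H$ is therefore $\Phi_k^2$. Since $\Phi_0\le1+2/|H|$, we can achieve $\Phi_{J_0}\le\exp4$, and then $N_{J_0}\le\log|H|+4$.
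\end{proof}

Consider the following matrices, whose entries are multiplied by convolution:
\[
P_k=\begin{pmatrix}\delta_0&\delta_0\\ \delta_{g_k}&-\delta_{g_k}\end{pmatrix},\qquad U_0=I,\qquad U_k=P_1\cdots P_k .
\]
At every character, $P_k/\sqrt2$ is unitary. An entry of $U_k$ is a signed sum of point masses at subset sums, with each subset used at most once. So it is supported in $B(m)$ and bounded by $5Q$, and its norms $\|\cdot\|$ and $\|\cdot\|_2$ are at most $\sqrt{2n}$.

Let $\mathcal T_m$ consist of the functions $\chi1_{B(m)}$, for all characters $\chi$, and $\delta_x*(U_J)_{1j}$, for $x\in G$ and $j=1,2$. There are at most $3v$ of them, and each has $\|t\|_2\le\sqrt{2n}$. An integer function $h$ supported in $B(m)$ is \emph{$\theta$-regular} if $|(h,t)|\le\theta n$ for all $t\in\mathcal T_m$. In particular such a function has $\|h\|\le\theta n$.

\begin{lemma}\label{lem:digits}
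Let $\theta\ge\tau$. There are ternary functions $\alpha_1,\dots,\alpha_T$ supported in $B(m)$, with $T\le CQ\theta$ and $\|\alpha_k\|^2\le Cn\tau$, such that every $\theta$-regular $h$ can be written as $h=\sum_k\alpha_k*\beta_k$. Here the $\beta_k$ are ternary, are supported in $B(2m)$, and satisfy $\sum_k|\hat\beta_k(\chi)|^2\le CQ\theta n$ for all $\chi$.
\end{lemma}

\begin{proof}
We have $P_k^{-1}(\varphi,\varphi')^\top=\frac12(\varphi+\delta_{-g_k}*\varphi',\ \varphi-\delta_{-g_k}*\varphi')^\top$. Start with $y_0=(h,0)^\top$. Given $y_{k-1}=(\varphi,\varphi')^\top$, take a ternary $\nu_k$ whose support is the set where $\varphi+\delta_{-g_k}*\varphi'$ is odd, and put
\[
y_k=P_k^{-1}\bigl(y_{k-1}-(\nu_k,0)^\top\bigr).
\]
All these functions are integer valued and supported in $B(2m)$, a set of size at most $2n$. Since $J\le C\tau$, Lemma~\ref{lem:signs} lets us arrange that $\sum_k|\hat\nu_k(\chi)|^2\le Cn\tau$. Writing $y_J=(y^1,y^2)^\top$, we obtain
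\begin{gather}
h=\sum_{k=1}^J(U_{k-1})_{11}*\nu_k+(U_J)_{11}*y^1+(U_J)_{12}*y^2,\label{eq:digits}\\
y_J=U_J^{-1}y_0-\sum_{k=1}^JP_J^{-1}\cdots P_k^{-1}(\nu_k,0)^\top.\notag
\end{gather}
The $j$th coordinate of $U_J^{-1}y_0$ takes the value $2^{-J}(h,\delta_x*(U_J)_{1j})$ at $x$, and $P_k^{-1}$ does not increase the supremum norm. Hence $\|y^j\|_\infty\le4\theta+J$. At each character $P_k^{-1}$ divides lengths by $\sqrt2$, so
\[
|\hat y^j(\chi)|\le2^{-J/2}\theta n+\Bigl(\sum_k|\hat\nu_k(\chi)|^2\Bigr)^{1/2}\le C\theta\sqrt n .
\]
Apply Lemma~\ref{lem:split} to $y^1$ and $y^2$, with $M$ the least power of $2$ that is at least $4\theta+J$. Then \eqref{eq:digits} becomes a sum of $O(\theta)$ terms $A*\beta$. The factors $A$ are matrix entries that do not depend on $h$, the $\beta$ are ternary, and $\sum|\hat\beta(\chi)|^2\le C\theta n$. Finally, use Lemma~\ref{lem:split} to split each $A$, once and for all, into fewer than $10Q$ ternary functions $\alpha$. These satisfy $\|\alpha\|^2\le2n+Cn(Q+\tau)\le Cn\tau$.
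\end{proof}

\begin{lemma}\label{lem:move}
Let $\theta\ge\tau$, and let $c,d\in G$ be such that
\begin{equation}\label{eq:apart}
2d,\quad c,\quad c-2d,\quad c-4d,\quad 2(c-d),\quad 2(c-3d)\ \notin B(4m).
\end{equation}
There is a list of at most $CQ\theta$ slots, whose patterns satisfy $\|X(a)\|\le Cn\tau$, with the following property. For every $\theta$-regular $h$ the slots can be filled so that their total yield is
\[
\ev{\delta_{c-4d}*h}-\ev{\delta_c*h}+z,
\]
where $z$ is supported in $\{0,\pm2d\}+B(4m)$ and $\|z\|\le CQ\theta n$.
\end{lemma}

\begin{proof}
Let $\Omega=\{\pm d\}+B(2m)$. For each $\alpha=\alpha_k$ of Lemma~\ref{lem:digits}, take two slots on $\Omega$ with patterns $[\delta_{c-d}*\alpha]$ and $[\delta_{c-3d}*\alpha]$. By \eqref{eq:apart}, the two halves of $\Omega$ are disjoint, and the patterns are pieces with supports disjoint from $\Omega$. Given $h$, put $\beta=\beta_k$, and use $b=-[\delta_d*\beta]$ in the first slot and $b=-[\delta_d*\beta^-]$ in the second. Since $[\varphi]*[\psi]=\ev{\varphi*\psi}-\ev{\varphi*\psi^-}$, the two terms $a*b$ are
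\[
-\ev{\delta_c*\alpha*\beta}+\ev{\delta_{c-2d}*\alpha*\beta^-}
\quad\text{and}\quad
-\ev{\delta_{c-2d}*\alpha*\beta^-}+\ev{\delta_{c-4d}*\alpha*\beta}.
\]
Summing over $k$ gives the two main terms. Choose the complementary pieces $b'$ by Lemma~\ref{lem:signs}. Then $z=\sum(X(b)+X(b'))$ is supported in $\Omega+\Omega$. The bounds on $z$ and on $X(a)$ follow from Lemmas~\ref{lem:basic}(1) and~\ref{lem:digits}.
\end{proof}

\section{Skew Hadamard difference families in abelian groups}

Fix $L=\lceil C_0Q^2\tau\rceil$, where $C_0$ is a sufficiently large absolute constant. The constants $C$ below do not depend on $C_0$.

\subsection{Confining the error}
A \emph{stage} consists of the following data:
\begin{itemize}
\item a subgroup $K=H\times G_i$, where $H=G_1\times\dots\times G_{i-1}$, and a generator $\gamma$ of $G_i$;
\item an integer $R$ with $1\le R\le(N-1)/2$, where $N=|G_i|$;
\item a symmetric set $A\ni0$ whose elements lie in distinct cosets of $K$, with a symmetric subset of \emph{heavy} elements that includes $0$.
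\end{itemize}
The \emph{size} of the stage is $n=|B(R)|$. We also allow a terminal stage, in which $K$ and $B(R)$ are replaced by $\{0\}$ and $n=1$. Put $L_a=QL$ if $a\in A$ is heavy, and $L_a=L$ otherwise. We say that $w\in\Lambda$ is \emph{confined} to the stage if it is supported in $A+B(R)$ and, for each $a\in A$, its restriction $w_a$ to $\{\pm a\}+K$ satisfies
\[
\|w_a\|\le nL_a/120 .
\]

The first stage has $K=B(R)=G$ and $A=\{0\}$. To define the successor of a nonterminal stage, put
\[
\gamma'=\gamma/2,\qquad R^+=\min\{6R,(N-1)/2\},\qquad m=\lfloor R/1000\rfloor,
\]
and let $B'(\cdot)$ denote the sets $B(\cdot)$ formed with $\gamma'$ in place of $\gamma$.
\begin{itemize}
\item[(a)] If $m\ge1$, keep $K$ and $A$, and replace $\gamma,R$ by $\gamma',\lfloor R/2\rfloor$.
\item[(b)] If $m=0$, replace $K$ by $H$ and $A$ by $A\cup\{t\gamma',t\gamma'/2:|t|\le R^+\}$. If $H=\{0\}$, the new stage is terminal. Otherwise take a generator of $G_{i-1}$ and the radius $(|G_{i-1}|-1)/2$, so that the new set $B(R)$ is the old $H$.
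\end{itemize}
In both cases the new heavy elements are the elements of the new $A$ that lie in the old $K$.

The new size $n'$ satisfies $n/2000\le n'\le2n/3$. So there are $O(\tau)$ stages, and their sizes add up to at most $3v$. Case (b) occurs $r$ times and adds $O(1)$ elements each time. Hence at every stage $|A|=O(Q)$, there are $O(1)$ heavy elements, and $\sum_aL_a=O(QL)$.

\begin{lemma}\label{lem:round}
For each nonterminal stage there is a list of at most $CQL$ slots, whose patterns satisfy $\|X(a)\|\le Cn\tau$, with the following property. If $w$ is confined to the stage, then the slots can be filled so that the sum of $w$ and their yields is confined to the next stage.
\end{lemma}

\begin{proof}
Partition $\{-R^+,\dots,R^+\}$, symmetrically about $0$, into $O(1)$ intervals $I$ of at most $2m+1$ integers, one of which is $\{0\}$. Choose $t\in I$ with $I\subseteq[t-m,t+m]$. For $a\in A$ call $Z=a+H+I\gamma'$ a \emph{cell}, with \emph{centre} $c=a+t\gamma'$. The cells partition $A+B'(R^+)$, and $n/2000\le|B'(m)|\le n$. We use the results of Section~3.3 for $B'(m)$.

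\emph{Step 1: making the cells regular.} For each pair $\pm a$ in $A$, including $a=0$, apply Lemma~\ref{lem:steer} to $w_a$, with $L_a$ in place of $L$ and with $V=B(R)$ and $Y=\{\pm a\}+B(R)$. As test functions take $(\delta_c*t')1_Z$ for all cells $Z$ and all $t'\in\mathcal T_m$. The resulting set $\Omega_a$ does not depend on $w$, and
\[
|\Omega_a|\le6n,\qquad \Omega_a+\Omega_a\subseteq\{0,\pm a\}+B'(6R).
\]
Use the pieces obtained to fill $L_a$ slots $(0,\Omega_a)$, with $b'=0$. Let $w'$ be the sum of $w$ and all these yields. It is supported in $A+B'(R^+)$.

Since $\sum_sw(s)=0$, the terms $\sigma\rho^\circ$ cancel. So $w'$ is the sum of the functions $z=z_a$ of Lemma~\ref{lem:steer}, one for each pair $\pm a$, and $z_a$ is supported in $\{0,\pm a\}+K$. It follows that $h_Z=\delta_{-c}*(w'1_Z)$ is $\theta_Z$-regular, where
\[
\theta_Z=C\sqrt{L_a\tau}\quad\text{if }Z\subseteq a+K,\ a\ne0,\qquad
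\theta_Z=CQ\sqrt{L\tau}\quad\text{if }Z\subseteq K .
\]
Here we used $\sum_a\sqrt{L_a}\le CQ\sqrt L$. Note that $\theta_Z\ge\tau$ and
\begin{equation}\label{eq:theta}
\sum_Z\theta_Z\le CQ\sqrt{L\tau}.
\end{equation}

\emph{Step 2: moving the cells.} A cell with $t>0$ and its negative together contribute $\ev{\delta_c*h_Z}$ to $w'$. We move these contributions by Lemma~\ref{lem:move}.

In case (a), take $d=10m\gamma'$. Move each contribution repeatedly from $c$ to $c-4d$, that is, from $t$ to $t-40m$, as long as $t>R/4$. This takes $O(1)$ moves per cell. To check \eqref{eq:apart} for $a=0$, observe that $250m<t\le(N-1)/2$. So each of
\[
20m,\quad t,\quad t-20m,\quad t-40m,\quad 2t-20m,\quad 2t-60m
\]
lies strictly between $4m$ and $N-4m$. For $a\ne0$ the first condition is unchanged, and the other five elements lie outside $K$. After the moves, all contributions are supported in $A+B'(\lfloor R/4\rfloor+m)$, and the new terms $z$ are supported in $B'(24m)$.

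In case (b), the cells are cosets of $H=B'(0)$. For $a\ne0$ and $t>0$, move the contribution once, with $d=t\gamma'/4$, so that $c-4d=a$. Then $2d\notin H$, and the other elements in \eqref{eq:apart} lie outside $K$. The new term $z$ is supported in $\{0,\pm t\gamma'/2\}+H$. The cells inside $K$ are not moved.

In both cases the resulting function $w''\in\Lambda$ has the support required at the next stage. The slots used do not depend on $w$. By \eqref{eq:theta}, their number in the two steps together is at most $CQL+CQ^2\sqrt{L\tau}\le CQL$.

\emph{Step 3: the norms.} Let $0\ne a\in A$. The restriction of $w''$ to $\{\pm a\}+K$ is a sum of $O(1)$ translates of functions $h_Z$ or $h_Z^-$ coming from these two cosets. Its norm is at most $Cn\sqrt{QL\tau}$, and this is at most $n'L/120$ when $C_0$ is large. By Lemma~\ref{lem:move} and \eqref{eq:theta}, the restriction of $w''$ to $K$ has norm at most $CnQ^2\sqrt{L\tau}$. This is at most $n'QL/240$ when $C_0$ is large. Restricting further to two cosets of a subgroup at most doubles the norm, which gives the bound needed for the new heavy elements.
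\end{proof}

\subsection{Construction of the families}

\begin{proposition}\label{prop:absorb}
There is an absolute constant $C_1$ such that, for every $w_0\in\Lambda$ and every integer $S\ge C_1(Q^3\tau^2+\|w_0\|/v)$, there are full pieces $f_1,\dots,f_{4S}$ with $\sum_iX(f_i)=-4w_0$.
\end{proposition}

\begin{proof}
We first give slots for the terminal stage. There $A$ contains some $s_0\ne0$. A confined $w$ satisfies $|w(s)|\le L_s$ and
\[
w=\sum_sw(s)\ev{\delta_s-\delta_{s_0}},
\]
where $s$ runs over one element of each pair $\pm s$ in $A\setminus\{0,\pm s_0\}$. For such an $s$, put $x=(s+s_0)/2$ and $y=(s-s_0)/2$, and take $L_s$ slots $([\delta_x],\{\pm y\})$. Each can be filled to yield $0$ or $\pm\ev{\delta_s-\delta_{s_0}}$, as we please. So these $O(QL)$ slots can cancel any confined $w$. Their patterns have $X(a)=0$.

Together with the slots of Lemma~\ref{lem:round} for all nonterminal stages, we now have $T\le CQL\tau$ slots. Choose their fillers by Lemma~\ref{lem:signs}, and put
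\[
w_1=w_0+\sum\bigl(X(a)+X(c)\bigr),
\]
the sum being over these slots. The fillers contribute at most $Cv(T+\tau)$ to $\|w_1\|$. The patterns contribute at most $CQL\tau v$, because the sizes of the stages add up to at most $3v$. Thus $\|w_1\|\le\|w_0\|+CQL\tau v$.

Put $M_i=2^iQL$, and define $k$ by $3M_k\le S<6M_k$. If $C_1$ is large, then $k\ge1$, $T\le M_k$ and $\|w_1\|\le vM_k/120$. The remaining $S-T$ slots are copies of $(0,G\setminus\{0\})$, whose fillers are zero. Divide them into batches numbered $k,k-1,\dots,1$, where batch $i<k$ has $M_i$ slots. Then batch $k$ has between $M_k$ and $6M_k$ slots.

Apply Lemma~\ref{lem:steer} to these batches in turn, starting from $w_1$, with $V=Y=G$ and with the characters as test functions. Here $\sigma=0$. Batch $i$ turns an error of norm at most $vM_i/120$ into one of norm at most
\[
Cv\sqrt{6M_i\tau}\le vM_{i-1}/120 .
\]
After batch $1$ the error is confined to the first stage. Lemma~\ref{lem:round} carries it through all the stages, and the terminal slots cancel it. Hence the yields of all $S$ slots add up to $-w_1$, and \eqref{eq:slot} completes the proof.
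\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the converse remains. Write the admissible number $\ell$ as $4S+j$ with $2\le j\le5$. Then $j$ is admissible too. Let $g$ be a product that works for $j$ in Lemma~\ref{lem:mod4}. Choose full pieces $f_1,\dots,f_{j-1}$ independently and uniformly, and put $f_j=gf_1\cdots f_{j-1}$. Each $f_i$ is a uniformly distributed full piece. By \eqref{eq:exp} and Markov's inequality, some choice has $\|f_i\|^2\le Cv\tau$ for all $i\le j$.

Then $w_0=\frac14\sum_{i\le j}X(f_i)$ lies in $\Lambda$, and $\|w_0\|\le Cv\tau$. Since $Q^3\le8\min\{8^r,\tau^3\}$, Proposition~\ref{prop:absorb} applies if the constant in the theorem is large enough. It supplies $4S$ further full pieces that make $\sum_iX(f_i)$ zero, and Lemma~\ref{lem:basic}(3) gives the family.
\end{proof}

\begin{remark}\label{rem:count}
For cyclic groups, Proposition~\ref{prop:absorb} is within a factor $O(\log v)$ of being best possible. Let $v=2m+1$, and choose $m-1$ free coordinates of $w_0\in\Lambda$ independently and uniformly among the integers of absolute value at most $\varepsilon\sqrt{v/\tau}$. For a small constant $\varepsilon$, Hoeffding's inequality gives $\|w_0\|\le v$ with probability at least $1/2$. So there are at least $v^{(1/2-o(1))m}$ such targets, but only $2^{4Sm}$ lists of $4S$ full pieces. Reaching all of them requires $4S\ge(\frac12-o(1))\log_2v$. This gives no lower bound for the single target $w_0=0$.
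\end{remark}

\section{Skew Hadamard difference families in finite fields}

Let $\psi$ be the canonical additive character of $\F_q$, and write $\hat f(a)=\sum_xf(x)\psi(ax)$. Let $\eta$ be the quadratic character, with $\eta(0)=0$. Then $\hat\eta(a)=\eta(a)\hat\eta(1)$ and $|\hat\eta(1)|^2=q$.

\subsection{Lifting to extension fields}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Since $q^2\equiv1\pmod4$, it suffices to treat odd $e$ and $e=2$. In each case we assign to every full piece $f$ on $\F_q$ a full piece $F$ on the larger group, so that for $a\ne0$
\begin{equation}\label{eq:lift}
|\hat F(a)|^2=q^{e-1}|\hat f(a')|^2,
\end{equation}
where $a'\in\F_q^*$ depends only on $a$. The theorem then follows from Lemma~\ref{lem:basic}(3).

Let $e$ be odd, and index the coordinates of $\F_q^e$ by $\Z/e\Z$. Consider the partitions $\pi$ of $\Z/e\Z$ into singletons and pairs $\{i,i+1\}$. Each has a singleton, and we fix one, $\{i_\pi\}$. Let $S_\pi$ be the set of vectors that are nonzero at each singleton and zero at the first member of each pair. Define $S'_\pi$ in the same way with the second members. The sets $S_\pi$ partition $\F_q^e\setminus\{0\}$: a part must end at any nonzero coordinate, and reading cyclically from there determines $\pi$. By symmetry the sets $S'_\pi$ also partition $\F_q^e\setminus\{0\}$. For $x\in S_\pi$ put
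\[
F(x)=f(x_{i_\pi})\prod_{\{i\}\in\pi,\ i\ne i_\pi}\eta(x_i).
\]
This is a full piece, because $\eta(-1)=1$. The transform of $F1_{S_\pi}$ is a product over the parts of $\pi$, in which a pair contributes $q$ if $a_{i+1}=0$ and $0$ otherwise. So it is supported in $S'_\pi$, where its squared modulus is $q^{e-1}|\hat f(a_{i_\pi})|^2$. This proves \eqref{eq:lift}.

Now let $e=2$. Let $U\subseteq\F_{q^2}^*$ be the subgroup of order $q+1$, and let $\mu$ be its quadratic character, so that $\mu(-1)=-1$. The group $D=\F_q^*U$ has index $2$ in $\F_{q^2}^*$. Define
\[
h(t\zeta)=\eta(t)f(t)\mu(\zeta)\qquad(t\in\F_q^*,\ \zeta\in U),
\]
and $h=0$ off $D$. The value is unchanged by $(t,\zeta)\mapsto(-t,-\zeta)$, so $h$ is a well-defined odd function. We claim that for $y\in\F_q$,
\[
\sum_{\zeta\in U,\ \zeta+\zeta^{-1}=y}\mu(\zeta)=\eta(y+2)-\eta(y-2).
\]
This is clear for $y=\pm2$, and both sides vanish if $y^2-4$ is a nonzero square. Otherwise there are two solutions. Each satisfies $\zeta=(1+\zeta)^{1-q}$ and $(1+\zeta)^{1+q}=y+2$, so $\mu(\zeta)=\eta(y+2)=-\eta(y-2)$. The claim follows, and it gives
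\[
\sum_{\zeta\in U}\mu(\zeta)\psi\bigl(s(\zeta+\zeta^{-1})\bigr)=\hat\eta(s)\bigl(\psi(-2s)-\psi(2s)\bigr).
\]
Consequently, for $s\in\F_q^*$ and $\zeta_0\in U$, the transform of $h$ on $\F_{q^2}$ is
\[
\hat h(s\zeta_0)=\frac{\mu(\zeta_0)}2\sum_{t\ne0}\eta(t)f(t)\hat\eta(st)\bigl(\psi(-2st)-\psi(2st)\bigr)=-\mu(\zeta_0)\hat\eta(s)\hat f(2s).
\]
Hence $\sum_{a\in D}|\hat h(a)|^2=\frac12(q+1)\,q\cdot q(q-1)=q^2|D|$. By Parseval's identity, $\hat h$ vanishes off $D$. Take $\omega\in\F_{q^2}^*\setminus D$ and put $F(x)=h(x)+h(x/\omega)$. Then $F$ is a full piece and $\hat F(a)=\hat h(a)+\hat h(\omega a)$. Exactly one of $a,\omega a$ lies in $D$ when $a\ne0$, which proves \eqref{eq:lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Necessity is part of Theorem~\ref{thm:main}. If $p^e\equiv3\pmod4$, take $\ell$ copies of the set of nonzero squares. Otherwise let $q=p$ if $p\equiv1\pmod4$, and $q=p^2$ if $p\equiv3\pmod4$. Then $p^e$ is a power of $q$, and the same numbers are admissible for $q$ and for $p^e$. Apply Theorem~\ref{thm:main} to $(\F_q,+)$ with $r\le2$, and then Theorem~\ref{thm:lift}.
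\end{proof}

\subsection{Families with four blocks}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
In $\F_{17}$, the supports of the pieces
\[
[\delta_1+\delta_3],\qquad[\delta_2+\delta_6],\qquad[\delta_4-\delta_5],\qquad[\delta_7+\delta_8]
\]
partition the nonzero elements. Their images under $X$ are $\ev{\delta_4-\delta_2}$, $\ev{\delta_8-\delta_4}$, $\ev{\delta_1-\delta_8}$ and $\ev{\delta_2-\delta_1}$, which add up to zero. Lemma~\ref{lem:basic}(3) and (4) give a family with four blocks.

Identify $(\F_{49},+)$ with $\F_7^2$, and let $\eta$ be the quadratic character of $\F_7$. Listing values at $0,\dots,6$, put
\[
\varepsilon_1=(-,+,+,+,+,+,+),\qquad\varepsilon_2=(+,+,-,-,+,+,-),
\]
and let $\varepsilon_3(k)=\varepsilon_2(2k)$ and $\varepsilon_4(k)=\varepsilon_2(4k)$. Define full pieces by $f_j(x,y)=\varepsilon_j(y/x)\eta(x)$ for $x\ne0$, and $f_j(0,y)=\eta(y)$. For $\beta\ne0$ we have
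\[
|\hat f_j(\beta,0)|^2=7\Bigl(\sum_k\varepsilon_j(k)\Bigr)^2,\qquad|\hat f_j(-a\beta,\beta)|^2=7\,T_j(a)^2,
\]
where $T_j(a)=1+\sum_k\varepsilon_j(k)\eta(k-a)$. The four sums $\sum_k\varepsilon_j(k)$ are $5,1,1,1$, and
\[
T_1=(1,3,3,-1,3,-1,-1),\qquad T_2=(3,-1,-3,5,3,-1,1),
\]
while $T_3(a)=T_2(2a)$ and $T_4(a)=T_2(4a)$. In every case the four squares add up to $28$. So $\sum_j|\hat f_j|^2=4\cdot49$ at each nontrivial character, and we again have a family with four blocks.

Theorem~\ref{thm:lift} and Proposition~\ref{prop:array} now give the families and the matrices for all $e$. Since $2$ has order $3$ modulo $7$, none of $1,2,3$ is admissible for $49^e$.
\end{proof}

\end{document}
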